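\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{{\restriction}}
\newcommand{\ind}{\downarrow}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ran}{ran}

\title[Big Ramsey degrees of saturated models]{Big Ramsey degrees of saturated models at a large cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Versions of the Halpern--L\"auchli theorem at a large cardinal $\kappa$ yield partition theorems for the saturated linear order and the saturated graph of size $\kappa$. We ask which countable first order theories have such a partition theorem. For a stable theory and a Ramsey cardinal $\kappa$, the big Ramsey degree of the saturated model is $\aleph_0$, $2^{\aleph_0}$ or $\kappa$, according as the theory is $\omega$-stable, strictly superstable or not superstable. For no unstable theory do large cardinals alone bound the degree. If, however, $\kappa$ stays measurable after many Cohen subsets are added to it, then a simple theory with higher amalgamation has degree below $\kappa$ exactly when it is supersimple. This applies to pseudofinite fields and generic difference fields, and rests on a tree partition theorem in all finite dimensions at once. The amalgamation hypothesis cannot be dropped, and real closed and valued fields always have degree $\kappa$.
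\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, definitions and preliminaries}

Throughout, $T$ is a complete theory in a countable language with infinite models, $\kappa$ is strongly inaccessible, and $\cc=2^{\aleph_0}$. Let $M$ be the saturated model of $T$ of size $\kappa$. A \emph{copy} is an elementary submodel of $M$ isomorphic to $M$. The relation
\[
M\to(M)^{<\omega}_{<\kappa,\theta}
\]
says that for every $\delta<\kappa$ and $f:M^{<\omega}\to\delta$ there is a copy $N$ with $|f''N^{<\omega}|\le\theta$. The least such cardinal $\theta$ is the \emph{big Ramsey degree} $\deg(T,\kappa)$. Coloring by length shows that $\deg(T,\kappa)\geq\aleph_0$, and coloring by type may already require $\cc$ colors. At the other extreme, $\deg(T,\kappa)=\kappa$ means that there is no bound below $\kappa$ at all. Our results are the following.

\begin{thm}\label{stable}
Let $\kappa$ be a Ramsey cardinal and let $T$ be stable. Then
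\[
\deg(T,\kappa)=\begin{cases}\aleph_0&\text{if $T$ is $\omega$-stable,}\\ \cc&\text{if $T$ is superstable but not $\omega$-stable,}\\ \kappa&\text{if $T$ is not superstable.}\end{cases}
\]
\end{thm}

The main theorem extends the classification to unstable theories. It uses the following hypothesis.
\begin{itemize}
\item[$(*)$] There is a measurable $\lambda>\kappa$ such that $Add(\kappa,\lambda)$ forces $\kappa$ to be measurable.
\end{itemize}
By \cite{Laver}, $(*)$ can be forced from a supercompact cardinal with a measurable above it.

\begin{thm}\label{simple}
Assume $(*)$. Let $T$ be a simple theory with amalgamation of independent systems (Definition \ref{systems}). Then $\deg(T,\kappa)\le\cc$ if $T$ is supersimple, and $\deg(T,\kappa)=\kappa$ otherwise.
\end{thm}

For an unstable theory, no large cardinal property preserved by small forcing can take the place of $(*)$.

\begin{thm}\label{unstable}
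\begin{enumerate}
\item After one Cohen subset is added to an uncountable regular cardinal $\theta$, we have $\deg(T,\kappa)\ge\theta$ for all unstable $T$ and all inaccessible $\kappa>\theta$.
\item If GCH holds and $\kappa$ is measurable, then in some cardinal preserving extension $\kappa$ is measurable and $\deg(T,\kappa)=\kappa$ for every $T$ that is not superstable.
\end{enumerate}
\end{thm}

So, for measurable $\kappa$, a theory is superstable if and only if $\deg(T,\kappa)\le\cc$ holds in every extension by a forcing of size less than $\kappa$. Two further obstructions are provable in ZFC.

\begin{thm}\label{negative}
In each of the following cases there is a coloring of $M^{\le 3}$ with $\kappa$ colors that takes every color on every copy.
\begin{enumerate}
\item $T$ is a certain supersimple theory of $SU$-rank $1$.
\item $T$ expands a densely ordered abelian group or a nontrivially valued field.
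\end{enumerate}
\end{thm}

For example, at a measurable $\kappa$, algebraically closed fields and differentially closed fields of characteristic $0$ have degree $\aleph_0$. Real closed fields, $\mathbb Q_p$ and imperfect separably closed fields have degree $\kappa$. For pseudofinite fields and for the completions of ACFA, the statement $\deg(T,\kappa)\le\cc$ is independent, relative to the consistency of $(*)$.

Partition theorems for saturated structures at a large cardinal began with Shelah \cite{Sh288}, who carried Harrington's forcing proof of the Halpern--L\"auchli theorem over to a Cohen-indestructible measurable. D\v zamonja, Larson and Mitchell deduced that the saturated linear order \cite{DLM1} and the saturated graph \cite{DLM2} have finite degrees in each fixed dimension. Zhang \cite{Zhang} proved a tail cone version and derived a polarized relation for the saturated order. See \cite{DH,DS} for more on the tree theorems. These applications treat two particular binary structures. Our bounds are infinite, as they must be in this generality, so they do not supersede the finite values known for those two.

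Other earlier work is close to parts of this paper. Saturated models of $\omega$-stable and superstable theories are known to be Ehrenfeucht--Mostowski models \cite{Mariou,GV}; see also \cite{ShRep}. The upper bounds in Theorem \ref{stable} are of this kind, and we obtain them on the way to Theorem \ref{simple}. Malliaris and Shelah \cite{MS} characterize supersimplicity by a different property, stated for generalized Ehrenfeucht--Mostowski models. It was observed in \cite{DLM1} that the partition theorem proved there does not follow from large cardinals, because of a forcing construction of Hajnal and Komj\'ath \cite{HK}. Our proof of Theorem \ref{unstable} follows their idea.

Two problems arise in proving Theorem \ref{simple}. First, the elements of a general model are not nodes of a tree. We use supersimplicity to code $M$ by a hypergraph with edges of all finite arities and $\cc$ edge labels. Such hypergraphs live on a tree of height $\kappa$, the analog of the trees of valuation functions used for countable hypergraphs in \cite{BCHKV,BCRHKK}.

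Second, under this coding even a coloring of single elements becomes a coloring of tuples of nodes of unbounded length. The usual induction on dimension passes to a subtree at each step, and this cannot be done infinitely often. Instead we close the given coloring, in advance, under an operation that predicts its future values, and then construct a single subtree.

Section \ref{S2} sets up the coding and proves Theorem \ref{stable}. Section \ref{S3} proves the tree theorem and uses no model theory. Theorems \ref{simple} and \ref{negative} are proved in Section \ref{S4}, and Theorem \ref{unstable} in Section \ref{S5}.

We close this section with the definitions. We work in a monster model of $T$, write $A\ind_CB$ for nonforking independence, and use the forking calculus of simple theories \cite{KP} freely. A \emph{complex} is a nonempty family of finite sets closed under subsets.

\begin{definition}\label{systems}
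Let $T$ be simple.
\begin{enumerate}
\item A \emph{system} on a complex $K$ consists of countable elementary submodels $A_u$ for $u\in K$, with $A_u\subseteq A_v$ when $u\subseteq v$, together with enumerations $a_u$ of $A_u$ in length $\omega$. Put $A_L=\bigcup_{u\in L}A_u$ and $A_{<u}=\bigcup_{v\subsetneq u}A_v$.
\item The system is \emph{independent} if $A_L\ind_{A_{L\cap L'}}A_{L'}$ for all subcomplexes $L,L'$ of $K$.
\item A \emph{cube type} on a finite set $s$ is the type, in variables $\langle x_u:u\subseteq s\rangle$, of an independent system $\langle a_u:u\subseteq s\rangle$. A \emph{boundary} on $s$ is a family $\langle p_v:v\subsetneq s\rangle$, where $p_v$ is a cube type on $v$ and $p_v\subseteq p_{v'}$ for $v\subseteq v'$.
\item $T$ has \emph{amalgamation of independent systems} if, for every boundary on a finite set $s$, some cube type on $s$ contains all its members.
\end{enumerate}
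\end{definition}

This is the version for systems of models of $\mathcal P^-(n)$-amalgamation for all $n$; compare \cite[Chapter XII]{ShBook} and \cite{dPKM}.

\begin{definition}
Fix a cardinal $2\le\mu<\kappa$. Let $\TT(\alpha)$ be the set of functions $[\alpha]^{<\omega}\to\mu$, and let $\TT=\bigcup_{\alpha<\kappa}\TT(\alpha)$, ordered by inclusion. The \emph{height} $ht(t)$ of $t\in\TT(\alpha)$ is $\alpha$, and $t\res\beta$ is the restriction of $t$ to $[\beta]^{<\omega}$. For $s,s'\in\TT(\alpha)$ define $s*s'\in\TT(\alpha+1)$ by
\[
(s*s')(w)=s(w),\qquad (s*s')(w\cup\{\alpha\})=s'(w)\qquad(w\in[\alpha]^{<\omega}).
\]
This identifies $\TT(\alpha)\times\TT(\alpha)$ with $\TT(\alpha+1)$. If $t\res0=t'\res0$, then $t\wedge t'$ is the longest common restriction of $t$ and $t'$.
\end{definition}

Levels of $\TT$ have size less than $\kappa$, and $\TT$ is closed under unions of nonempty chains of length less than $\kappa$. We identify a finite set $u$ of ordinals with its increasing enumeration, and put $u[r]=\{u(i):i\in r\}$ for $r\subseteq|u|$.

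\section{Stable theories at a Ramsey cardinal}\label{S2}

Let $T$ be simple. We first record two standard properties of systems.

\begin{lem}\label{onebyone}
Let $\langle u_j\rangle_j$ be a well-ordered list of a complex $K$ in which every set comes after its proper subsets. A system on $K$ is independent provided that $A_{u_j}\ind_{A_{<u_j}}\bigcup_{i<j}A_{u_i}$ for all $j>0$.
\end{lem}

\begin{proof}
Given $L$ and $L'$, let $L_j,L'_j$ be their intersections with $\{u_i:i<j\}$, and let $C_j=A_{L_j\cap L_j'}$. We show $A_{L_j}\ind_{C_j}A_{L'_j}$ by induction on $j\geq 1$. Limit steps hold by finite character. If $u_j\in L$, the hypothesis gives $A_{u_j}\ind_{A_{L_j}}A_{L'_j}$, so $A_{u_j}A_{L_j}\ind_{C_j}A_{L'_j}$ by transitivity. If also $u_j\in L'$, move $A_{u_j}$ into the base. The case $u_j\in L'\setminus L$ is symmetric.
\end{proof}

\begin{fact}[Shelah {\cite[Chapter XII, \S2]{ShBook}}]\label{TV}
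Let $T$ be stable, take an independent system on a finite complex $K$, and let $u\neq\emptyset$ be maximal in $K$. Then $\tp(A_{K\setminus\{u\}}/A_{<u})$ is finitely satisfiable in $A_{<u}$, and hence stationary.
\end{fact}

\begin{lem}\label{unique}
Let $T$ be stable. The type of an independent system on a finite complex $K$ is determined by its cube types on the sets $u\in K$. Moreover, $T$ has amalgamation of independent systems.
\end{lem}

\begin{proof}
We use induction on $|K|$. Take two systems with the same cube types and a maximal $u\ne\emptyset$. After applying an automorphism, they agree on $\mathcal P(u)$. Their restrictions to $K\setminus\{u\}$ have the same type over $A_{<u}$ by induction, and both are independent from $A_u$ over $A_{<u}$. By Fact \ref{TV} they have the same type over $A_u$.

Now let $\langle p_v:v\subsetneq s\rangle$ be a boundary. Realize it one set $u$ at a time. By the first part, the tuples $a_v$ already chosen for $v\subsetneq u$ realize the restriction of $p_u$ to their variables. So we can choose $a_u$ realizing $p_u$ together with them, independently from all earlier models over $A_{<u}$. Finally let $A_s$ be any countable model containing $A_{<s}$, and apply Lemma \ref{onebyone}.
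\end{proof}

Suppose now that $T$ has amalgamation of independent systems. Cube types on a finite linearly ordered set $s$ are identified with cube types on $|s|$. There are at most $\cc$ cube types on natural numbers, and we regard them as nonzero ordinals below $\cc$. For each boundary on a natural number fix a cube type containing it, called its \emph{default}.

A \emph{labeling} of a linear order $X$ is a function $h:[X]^{<\omega}\to\cc$ with $h(\emptyset)=0$. Define cube types $p^h_s$ by recursion on $|s|$. If $h(s)$ is a cube type on $s$ containing $p^h_v$ for all $v\subsetneq s$, let $p_s^h=h(s)$. Otherwise let $p^h_s$ be the default of $\langle p^h_v:v\subsetneq s\rangle$. The directed union $p^h=\bigcup_sp^h_s$ is a complete type. The union of the models in a realization of $p^h$ is a model of $T$, which we call $M_h$. It is determined by $h$ up to isomorphism.

A labeling $h$ of $\kappa$ is \emph{sparse} if for each $\alpha$ there is at most one $s$ with $\max s=\alpha$ and $h(s)\ne0$.

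\begin{lem}\label{code}
If $T$ is supersimple with amalgamation of independent systems, then $M\cong M_h$ for some labeling $h$ of $\kappa$. If $T$ is superstable, $h$ can be taken sparse. If $T$ is $\omega$-stable, $h$ can be taken sparse with countable range.
\end{lem}

\begin{proof}
Let $M=\{b_\alpha:\alpha<\kappa\}$. We build a system on $[\kappa]^{<\omega}$ inside $M$. All choices below are possible by the extension property of forking and the saturation of $M$. Let $a_\emptyset$ realize the default of the empty boundary.

At stage $\alpha$ the system on $[\alpha]^{<\omega}$ is given. By supersimplicity there is a finite $u\subseteq\alpha$ with $b_\alpha\ind_{A_u}A_{[\alpha]^{<\omega}}$. Put $s=u\cup\{\alpha\}$. We treat the finite sets $w$ with maximum $\alpha$ one at a time, each after its proper subsets. Let $B$ denote the union of all models chosen before $A_w$.

If $w\neq s$, choose a countable model $A_w\supseteq A_{<w}$ with $A_w\ind_{A_{<w}}Bb_\alpha$. If $T$ is stable, Lemma \ref{unique} lets us also require that the cube type on $w$ be the default of its boundary.

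If $w=s$, then $b_\alpha\ind_{A_u}B$, by transitivity and the previous choices. Choose a countable model $A_s\supseteq A_{<s}b_\alpha$ independent from $B$ over $A_{<s}b_\alpha$. Then $A_s\ind_{A_{<s}}B$. We make this choice so that the cube type on $s$ depends only on the type of $(b_\alpha,\langle a_v:v\subsetneq s\rangle)$.

By Lemma \ref{onebyone} the system is independent, and its union is $M$. Let $h(w)=0$ if the cube type on $w$ is the default, and let $h(w)$ be that cube type otherwise. The system realizes $p^h$, and $h$ is sparse when $T$ is stable.

Suppose $T$ is $\omega$-stable, and only countably many cube types occur on sets of size less than $n$. Then countably many boundaries occur on sets $w$ of size $n$. Each determines the type of $\langle a_v:v\subsetneq w\rangle$, and there are countably many $1$-types over this countable tuple. So countably many cube types occur on sets of size $n$. By induction, $\ran h$ is countable.
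\end{proof}

The next lemma moves the partition problem to $\TT$, with $\mu=\cc$. Say that nodes $r_\alpha$ $(\alpha<\kappa)$ of strictly increasing heights $\gamma_\alpha$ \emph{carry} a labeling $h$ of $\kappa$ if
\begin{equation}\label{carry}
r_\alpha(\{\gamma_\beta:\beta\in w\})=h(w\cup\{\alpha\})\qquad\text{for all }\alpha<\kappa,\ w\in[\alpha]^{<\omega}.
\end{equation}

\begin{lem}\label{transfer}
Suppose $M\cong M_h$, and let $\theta$ be infinite. Suppose that for every coloring $g$ of $\TT^{<\omega}$ with fewer than $\kappa$ colors there are nodes $r_\alpha$ carrying $h$ such that $g$ takes at most $\theta$ values on $\{r_\alpha:\alpha<\kappa\}^{<\omega}$. Then $\deg(T,\kappa)\le\theta$.
\end{lem}

\begin{proof}
Well-order $\TT$ so that lower levels come first. Define a labeling $H$ of $\TT$ by
\[
H(\{t_0,\dots,t_n\})=t_n(\{ht(t_0),\dots,ht(t_{n-1})\})\quad\text{if }ht(t_0)<\dots<ht(t_n),
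\]
and $H=0$ on all other sets. Since $|\TT|=\kappa$, some system $\langle A_s:s\in[\TT]^{<\omega}\rangle$ in $M$ realizes $p^H$. Given $f:M^{<\omega}\to\delta$, put $g(\bar t)=f''(A_{\ran\bar t})^{<\omega}$. This is a countable subset of $\delta$, so $g$ has fewer than $\kappa$ colors.

Take nodes $r_\alpha$ as in the hypothesis. By \eqref{carry}, the increasing map $\alpha\mapsto r_\alpha$ takes $h$ to $H$. Hence the subsystem on $K=[\{r_\alpha:\alpha<\kappa\}]^{<\omega}$ realizes $p^h$, and $N=A_K$ is a copy. Every finite tuple from $N$ lies in some $A_s$ with $s\in K$, so $|f''N^{<\omega}|\le\theta$.
\end{proof}

The following lower bound holds at every inaccessible cardinal.

\begin{thm}\label{notsuper}
If $T$ is simple but not supersimple, then $\deg(T,\kappa)=\kappa$.
\end{thm}

\begin{proof}
Take the universe of $M$ to be $\kappa$, so that each ordinal below $\kappa$ is also a set of parameters. For a finite tuple $b$, let $D(b)$ be the set of limit ordinals $\eta<\kappa$ such that $\tp(b/\eta)$ divides over every $\alpha<\eta$. This set is countable. Otherwise the type of $b$ over the supremum of its first $\omega_1$ elements would divide over every countable subset, contrary to simplicity.

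As $T$ is not supersimple, there are formulas $\varphi_n(x,c_n)$, $n<\omega$, which are jointly consistent and such that $\varphi_n(x,c_n)$ divides over $c_{<n}$. Let $N$ be a copy. Given $c'_{<n}\equiv c_{<n}$ in $N$ and $\alpha<\kappa$, there is $c'_n$ in $N$ such that $c'_{\le n}\equiv c_{\le n}$ and $\varphi_n(x,c_n')$ divides over $\alpha$. Indeed, $N$ contains $\kappa$ many candidates whose instances of $\varphi_n$ are $k$-inconsistent for some $k$, and infinitely many of them have the same type over $\alpha$.

The ordinals closed under a fixed choice of $c_n'$ form a club. Let $\eta$ be in this club and let $\langle\alpha_n:n<\omega\rangle$ be cofinal in $\eta$. Choose $c'_n$ in $N\cap\eta$ successively, using $\alpha_n$ at step $n$. Any $b$ in $N$ satisfying all $\varphi_n(x,c_n')$ has $\eta\in D(b)$.

Given an infinite $\theta<\kappa$, take $\pi:\kappa\to\theta^+$ such that every fiber contains stationarily many ordinals of cofinality $\omega$. The coloring $f(b)=\pi''D(b)$ has fewer than $\kappa$ colors. On any copy its values are countable sets with union $\theta^+$, so there are more than $\theta$ of them.
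\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The third case is contained in Theorem \ref{notsuper}. Let $T$ be superstable and take a sparse $h$ from Lemma \ref{code}. We verify the hypothesis of Lemma \ref{transfer} for $\theta=|\ran h|+\aleph_0$. This gives both upper bounds.

Let $r(\gamma,w,i)$ be the node of height $\gamma$ with value $i$ at $w$ and $0$ elsewhere. Given $g$ and $y\in[\kappa]^n$, let $g^*(y)$ be the function
\[
\langle(k_j,v_j,i_j):j<m\rangle\longmapsto g\bigl(\langle r(y(k_j),y[v_j],i_j):j<m\rangle\bigr),
\]
where $m<\omega$, $k_j<n$, $v_j\subseteq k_j$ and $i_j\in\ran h$. Its domain has size at most $\theta$, and $g^*$ has fewer than $\kappa$ values. Since $\kappa$ is Ramsey, there is an increasing sequence $\langle\gamma_\alpha:\alpha<\kappa\rangle$ on whose range $g^*(y)$ depends only on $|y|$. Choose $u_\alpha\in[\alpha]^{<\omega}$ so that $h$ vanishes on all sets with maximum $\alpha$ other than $u_\alpha\cup\{\alpha\}$. The nodes
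\[
r_\alpha=r\bigl(\gamma_\alpha,\{\gamma_\beta:\beta\in u_\alpha\},h(u_\alpha\cup\{\alpha\})\bigr)
\]
carry $h$, and $g$ takes at most $\theta$ values on their finite tuples.

Finally, suppose $T$ is superstable but not $\omega$-stable. There are $\cc$ many $1$-types over some countable model, each the nonforking extension of a strong type over a finite subset. So there are $\cc$ strong $1$-types over some finite tuple $c$. For each finite tuple $d$ in $M$, fix an injection of the strong $1$-types over $d$ into $\cc$, and color $d^\frown b$ by the image of the strong type of $b$ over $d$. Every copy contains some $d\equiv c$ and realizes all strong types over it, so it receives $\cc$ colors.
\end{proof}

\section{Homogeneity in all dimensions}\label{S3}

In this section $\mu$ is any cardinal with $2\le\mu<\kappa$.

\begin{definition}
A map $F:\TT\to\TT$ is a \emph{strong embedding} if, for some strictly increasing sequence $\langle\gamma_\alpha:\alpha<\kappa\rangle$,
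\begin{enumerate}
\item $F''\TT(\alpha)\subseteq\TT(\gamma_\alpha)$, and $s\subseteq t$ implies $F(s)\subseteq F(t)$;
\item $s\subseteq F(s)$ for $s\in\TT(0)$;
\item $F(s)*F(s')\subseteq F(s*s')$ whenever $ht(s)=ht(s')$.
\end{enumerate}
\end{definition}

\begin{lem}\label{embed}
A strong embedding satisfies $F(t)(\{\gamma_\beta:\beta\in w\})=t(w)$ for all $w$ in the domain of $t$. It is injective and preserves meets.
\end{lem}

\begin{proof}
We use induction on $|w|$. The case $w=\emptyset$ follows from (1) and (2). If $\alpha=\max w$, write $t\res(\alpha+1)=s*s'$. By (1) and (3), the left side equals $F(s')(\{\gamma_\beta:\beta\in w\cap\alpha\})$, which is $s'(w\cap\alpha)=t(w)$. Injectivity follows. If $t,t'$ are incomparable with meet $s$, they extend $s*r$ and $s*r'$ for some $r\ne r'$. Their images extend $F(s)*F(r)$ and $F(s)*F(r')$, and so have meet $F(s)$.
\end{proof}

\begin{thm}\label{tree}
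Assume $(*)$. For every $\delta<\kappa$ and $f:\TT^{<\omega}\to\delta$ there is a strong embedding $F$ such that $f$ takes at most $\mu+\aleph_0$ values on $(\ran F)^{<\omega}$.
\end{thm}

As in \cite{Sh288,Zhang}, the construction keeps track of a forcing condition for each finite set of nodes. We record these conditions as follows.

An \emph{array} on a set $X$ is a function $a:[X]^{<\omega}\times\omega\to\TT$. Its restriction to $[X]^{<\omega}\times\{l\}$ is its $l$-th \emph{layer}. An array $b$ \emph{extends} $a$ if $b(u,l)\supseteq a(u,l)$ for all $u$ and $l$. A \emph{level array} has all its entries in a single $\TT(\gamma)$. It is \emph{separated} if the nodes $a(\{x\},0)$, $x\in X$, are distinct. For an injective $\bar x\in X^n$, let $a[\bar x]$ be the array on $n$ given by
\[
a[\bar x](v,l)=a(\{x_i:i\in v\},l).
\]
For a level array $a$ on $X$, define a level array $a^2$ on $X\times X$ by
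\[
a^2(u,l)=a(\pi_0''u,l)*a(\pi_1''u,l),
\]
where $\pi_0,\pi_1$ are the projections. If $a$ is separated, so is $a^2$. For injective $\bar y\in X^k$ and injective $\sigma\in(k\times k)^n$, let $\bar y\sigma\in(X\times X)^n$ be obtained by replacing each pair $(i,j)$ in $\sigma$ by $(y_i,y_j)$. Then
\begin{equation}\label{natural}
a^2[\bar y\sigma]=(a[\bar y])^2[\sigma].
\end{equation}

An \emph{$n$-ary test} is a function from the level arrays on $n$ to $\delta$. Let $\mathcal C_1$ be the countable set of all tests of the form
\[
b\longmapsto f(t_{i_0}\wedge t_{j_0},\dots,t_{i_{p-1}}\wedge t_{j_{p-1}}),\qquad\text{where }t_i=b(\{i\},0).
\]
Here $n,p<\omega$ and the indices below $n$ are arbitrary, and the value is $0$ if some meet is undefined.

The next lemma contains all the forcing in the proof. Its last clause says that the color decided just after a splitting level is the value of another test at that level.

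\begin{lem}\label{key}
Assume $(*)$. There are a countable set $\mathcal C\supseteq\mathcal C_1$ of tests, a relation $b\Vdash c=i$ between arrays $b$ on $n$, $n$-ary tests $c\in\mathcal C$ and ordinals $i<\delta$, and an operation $J$ on separated level arrays, with the following properties.
\begin{enumerate}
\item[(P1)] Given $b$ and $c$, there is at most one $i$ with $b\Vdash c=i$, and then $b'\Vdash c=i$ for all $b'$ extending $b$. If there is such an $i$, we say that $b$ \emph{decides} $c$.
\item[(P2)] Let $a$ be an array on a well-ordered set $X$ of size less than $\kappa$. On arbitrarily high levels there are level arrays $a^+$ extending $a$ such that, for all increasing $\bar x$ and all $c\in\mathcal C$, if $a[\bar x]\Vdash c=i$ then $c(a^+[\bar x])=i$.
\item[(P3)] $J(a)$ is an array extending $a$, and $J(a)[\bar x]$ decides every $n$-ary $c\in\mathcal C$, for every injective $\bar x$ of length $n$.
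\item[(P4)] For each $n$-ary $c\in\mathcal C$ and injective $\sigma\in(k\times k)^n$ there is a $k$-ary $c^\sigma\in\mathcal C$ such that
\[
J(a^2)[\bar y\sigma]\Vdash c=c^\sigma(a[\bar y])
\]
for all separated level arrays $a$ and all injective $\bar y$ of length $k$.
\end{enumerate}
\end{lem}

We need a standard canonization lemma, whose proof is recalled in Appendix \ref{app}. Fix a normal measure $\mathcal U$ on $\lambda$.

\begin{lem}\label{canon}
There are sets $W_n$ of functions $[\lambda]^n\to\lambda$, each of size at least $\lambda$, with the following properties.
\begin{enumerate}
\item For every $\phi:[\lambda]^n\to\lambda$ there are $r\subseteq n$, $\psi\in W_{|r|}$ and $E\in\mathcal U$ such that $\phi(u)=\psi(u[r])$ for all $u\in[E]^n$.
\item For every $W\subseteq\bigcup_nW_n$ of size less than $\lambda$ there is $E\in\mathcal U$ such that the map $(\psi,u)\mapsto\psi(u)$ is injective on $\bigcup_n(W\cap W_n)\times[E]^n$.
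\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\mathbb P$ consist of the partial functions from $\lambda$ to $\mu$ of size less than $\kappa$. It is ${<}\kappa$-closed, has the $\kappa^+$-chain condition, and is forcing equivalent to $Add(\kappa,\lambda)$. Let $\dot D$ name a $\kappa$-complete nonprincipal ultrafilter on $\kappa$.

By recursion on $m$ we choose injections $\iota_{n,m}:[\kappa]^{<\omega}\to W_n$ for $n<\omega$, all with pairwise disjoint ranges, and a decreasing sequence of sets $E_m\in\mathcal U$. Write
\[
\ulcorner u,l,w\urcorner=\iota_{|u|,l}(w)(u).
\]
By Lemma \ref{canon}(2) we can require that these ordinals be distinct for distinct triples with $u\in[E_m]^{<\omega}$, $l\le m$ and $w\in[\kappa]^{<\omega}$. An array $a$ on a subset of $E_m$ of size less than $\kappa$ then gives a condition
\[
p_m(a):\ulcorner u,l,w\urcorner\longmapsto a(u,l)(w)\qquad(l\le m,\ w\in\operatorname{dom}a(u,l)).
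\]
Conversely, a generic function $G:\lambda\to\mu$ gives nodes $G_\gamma(u,l)\in\TT(\gamma)$, defined by $w\mapsto G(\ulcorner u,l,w\urcorner)$. By closure, any family of fewer than $\kappa$ of these nodes belongs to $V$.

Along the way we define countable sets $\mathcal C_m$, for $m\ge1$, of tests depending only on the layers below $m$, and the relation $\Vdash$ for these tests. We also define operations $J_m$ on separated level arrays such that:
\begin{enumerate}
\item[(J1)] $J_m(a)$ agrees with $a$ on the layers above $m$, and its layers $\le m$ depend only on the layers $\le m$ of $a$;
\item[(J2)] $J_m(a)[\bar x]=J_m(a[\bar x])$ for all injective $\bar x$;
\item[(J3)] if $m\ge1$, then $J_m(a)$ extends $J_{m-1}(a)$, and each $J_m(a)[\bar x]$ decides all tests in $\mathcal C_m$ of the appropriate arity.
\end{enumerate}
Choose the $\iota_{n,0}$ arbitrarily, choose $E_0$ accordingly, and let $J_0$ be the identity. Now let $m\ge1$ and suppose $\mathcal C_m$ is given.

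\emph{Step 1: the $m$-th layer and the relation $\Vdash$.} Let $c\in\mathcal C_m$ be $n$-ary and let $u\in[E_{m-1}]^n$. Since $c$ uses only layers already chosen, there is a name $\dot\tau_c(u)$ for the value that $\gamma\mapsto c(G_\gamma[u])$ takes on a set in $D$. Fix a maximal antichain of conditions deciding $\dot\tau_c(u)$, and an injective sequence $\langle\phi^c_\xi(u):\xi<\kappa\rangle$ covering their domains. Pull back the conditions along this sequence, and label each with the value it decides. There are at most $2^\kappa<\lambda$ possible results, so the result is the same for all $u$ from a set in $\mathcal U$. Shrinking this set by Lemma \ref{canon}(1), we may assume that
\[
\phi^c_\xi(u)=\psi^c_\xi(u[r^c_\xi]),\qquad \psi^c_\xi\in W_{|r^c_\xi|},
\]
for all $c\in\mathcal C_m$ and $\xi<\kappa$. Choose the $\iota_{n,m}$ so that every $\psi^c_\xi$ is in the range of some $\iota_{n,l}$ with $l\le m$. Choose $E_m$ inside the sets just obtained.

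Let $b$ be an array on $n$. Pick $u\in[E_m]^n$, let $a$ be the array on $u$ with $a[u]=b$, and define
\[
b\Vdash c=i\quad\text{if and only if}\quad p_m(a)\Vdash_{\mathbb P}\dot\tau_c(u)=i.
\]
The right side says that $p_m(a)$ is incompatible with every member of the antichain whose label is not $i$. Neither the pulled back antichain nor the pullback of $p_m(a)$ depends on $u$. So the definition does not depend on $u$. It depends only on the layers $\le m$ of $b$, and it satisfies (P1).

Moreover, every $b$ can be extended, in its layers $\le m$, to decide $c$. Indeed, $p_m(a)$ is compatible with some $p$ in the antichain. The domain of $p$ consists of fewer than $\kappa$ ordinals $\ulcorner v,l,w\urcorner$ with $v\subseteq u$ and $l\le m$, so $a$ has an extension $a'$ with $p\subseteq p_m(a')$.

\emph{Step 2: the operation $J_m$.} Fix $\gamma<\kappa$. A \emph{cell} is a pair $(u,b)$, where $u$ is a finite subset of $\TT(\gamma)$ and $b$ consists of the layers $\le m$ of a level $\gamma$ array on $u$ with $b(\{t\},0)=t$ for $t\in u$. There are fewer than $\kappa$ cells. If $v\subseteq u$, the restriction $(v,b|v)$ is also a cell.

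To each cell and each $l\le m$ we assign a node $j(u,b,l)$, initially $J_{m-1}(b)(u,l)$. Each cell $(u,b)$ then determines the layers $\le m$ of an array $j_b$ on $u$, namely $j_b(v,l)=j(v,b|v,l)$. Run through all triples consisting of a cell $(u,b)$, an injective enumeration $\bar x$ of $u$, and a $|u|$-ary $c\in\mathcal C_m$. At each step use Step 1 to extend the nodes $j(v,b|v,l)$, for $v\subseteq u$, so that $j_b[\bar x]$ decides $c$. Take unions at limit steps. There are fewer than $\kappa$ steps, and by (P1) all decisions persist.

Let $a$ be a separated level $\gamma$ array on $X$. Identify each $x\in X$ with $a(\{x\},0)$, so that every finite $u\subseteq X$ gives a cell $(u,a|u)$. Put $J_m(a)(u,l)=j(u,a|u,l)$ for $l\le m$, and leave the other layers unchanged. Then (J1)--(J3) hold.

\emph{Step 3: the set $\mathcal C_{m+1}$.} For $n$-ary $c\in\mathcal C_m$ and injective $\sigma\in(k\times k)^n$, define a $k$-ary test $c^\sigma$ by
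\[
J_m(b^2[\sigma])\Vdash c=c^\sigma(b)
\]
if $b$ is separated, and $c^\sigma(b)=0$ otherwise. It depends only on the layers $\le m$. Let $\mathcal C_{m+1}$ consist of all these tests. This completes the recursion.

Let $\mathcal C$ be the disjoint union of the sets $\mathcal C_m$, and let $J(a)$ be the entrywise union of the arrays $J_m(a)$. Then (P3) follows from (J3), and (P4) follows from (J2) and \eqref{natural}.

For (P2), we may assume that $X\subseteq\bigcap_mE_m$, with the usual order. Let $G$ be generic and contain the condition $\bigcup_mp_m(a)$. Whenever $\bar x$ is increasing and $a[\bar x]\Vdash c=i$, the set $\{\gamma:c(G_\gamma[\bar x])=i\}$ belongs to $D$. There are fewer than $\kappa$ such sets. Pick $\gamma$ in their intersection, above the heights of all entries of $a$ and as large as desired. The array $G_\gamma$ on $X$ lies in $V$ and is the required $a^+$.
\end{proof}

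\begin{proof}[Proof of Theorem \ref{tree}]
Fix a well-ordering of each level of $\TT$. By recursion we define an array $a^-_\alpha$ on $\TT(\alpha)$. We then apply (P2) to get $a_\alpha=(a_\alpha^-)^+$, on a level $\gamma_\alpha$ above all earlier ones.

\begin{itemize}
\item Let $a_0^-=J(o)$, where $o$ is any level $0$ array on $\TT(0)$ with $o(\{s\},0)=s$.
\item Let $a^-_{\alpha+1}=J(a_\alpha^2)$, identifying $\TT(\alpha)\times\TT(\alpha)$ with $\TT(\alpha+1)$.
\item For limit $\alpha$, let $a^-_\alpha(u,l)$ be the union of the nodes $a_\beta(\{t\res\beta:t\in u\},l)$, over those $\beta<\alpha$ for which $t\mapsto t\res\beta$ is injective on $u$.
\end{itemize}
Induction on $\alpha$ shows that $a_\alpha$ is separated and that
\begin{equation}\label{mono}
a_\alpha^-[\bar t\,]\text{ extends }a_\beta[\bar t\res\beta]\quad\text{whenever }\beta<\alpha\text{ and }\bar t\res\beta\text{ is injective.}
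\end{equation}
In particular the unions at limit stages are unions of chains. Put $F(t)=a_\alpha(\{t\},0)$ for $t\in\TT(\alpha)$. This is a strong embedding, by \eqref{mono}, the choice of $o$, and the definition of $a_\alpha^2$.

Let $Z$ be the set of all $i$ such that $a_0^-[\bar s]\Vdash c=i$ for some $c\in\mathcal C$ and some injective $\bar s$ from $\TT(0)$. Then $|Z|\le\mu+\aleph_0$.

\begin{claim}
If $\bar t\in\TT(\alpha)^n$ is increasing and $c\in\mathcal C$ is $n$-ary, then $c(a_\alpha[\bar t\,])\in Z$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\alpha$, for all $n$ and $c$ at once. Let $\beta\le\alpha$ be least such that $\bar t\res\beta$ is injective. It is not a limit ordinal, so by (P3) we have $a_\beta^-[\bar t\res\beta]\Vdash c=i$ for some $i$. By \eqref{mono}, (P1) and (P2), $c(a_\alpha[\bar t\,])=i$.

If $\beta=0$, then $i\in Z$. If $\beta=\eta+1$, each entry of $\bar t\res\beta$ is a pair of nodes of $\TT(\eta)$. Let $\bar y$ list all these nodes in increasing order, so that $\bar t\res\beta=\bar y\sigma$ for some injective $\sigma$. By (P4), $i=c^\sigma(a_\eta[\bar y])$. This lies in $Z$ because $\eta<\alpha$.
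\end{proof}

Finally let $s_0,\dots,s_{p-1}\in\TT$ be arbitrary, and take $\alpha$ above their heights. Each $s_k$ is the meet of two nodes of $\TT(\alpha)$. Let $\bar t$ list the nodes used, in increasing order. Since $F$ preserves meets, $f(F(s_0),\dots,F(s_{p-1}))=c(a_\alpha[\bar t\,])$ for some $c\in\mathcal C_1$. By the claim this color is in $Z$.
\end{proof}

\section{Partition relations for saturated models of simple theories}\label{S4}

\begin{proof}[Proof of Theorem \ref{simple}]
By Theorem \ref{notsuper} we may assume that $T$ is supersimple. Take $h$ from Lemma \ref{code}, let $\mu=\cc$, and define $t_\alpha\in\TT(\alpha)$ by $t_\alpha(w)=h(w\cup\{\alpha\})$. Given a coloring $g$ of $\TT^{<\omega}$ with fewer than $\kappa$ colors, Theorem \ref{tree} provides a strong embedding $F$ such that $g$ takes at most $\cc$ values on $(\ran F)^{<\omega}$. By Lemma \ref{embed}, the nodes $F(t_\alpha)$ carry $h$. Now apply Lemma \ref{transfer}.
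\end{proof}

\begin{cor}
Assume $(*)$. If $T$ is a completion of ACFA or the theory of a pseudofinite field, then $\deg(T,\kappa)\le\cc$.
\end{cor}

\begin{proof}
We use the following facts from \cite{CH}. ACFA is the model companion of the theory of fields with an automorphism $\sigma$. Its completions are supersimple. For sets closed under $\sigma^{\pm1}$, forking independence is independence in the pure algebraically closed field.

Amalgamation is checked as in the generalized independence theorem of \cite{CH}. Given a boundary on $s\neq\emptyset$, use Lemma \ref{unique} to realize its field reduct by an independent system $\langle A_v:v\subsetneq s\rangle$ of algebraically closed fields. The boundary equips these fields with coherent automorphisms $\sigma_v$. The systems $\langle a_v\rangle$ and $\langle\sigma_va_v\rangle$ have the same cube types in the field language. So by Lemma \ref{unique}, $\bigcup_v\sigma_v$ extends to an automorphism of the algebraically closed field generated by $A_{<s}$. Embed the resulting difference field in a countable model $A_s$ of ACFA. By model completeness each $A_v$ is an elementary submodel of $A_s$, and this gives the required cube type. Thus Theorem \ref{simple} applies.

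Every pseudofinite field is elementarily equivalent to the fixed field of a model of ACFA. The fixed field of a saturated such model $M$ is saturated of size $\kappa$, and the fixed field of a copy of $M$ is a copy of it. So its degree is at most that of $M$.
\end{proof}

\begin{remark}
Simplicity is not necessary for a small degree. Take $\mu=2$, and send $t\in\TT$ to $\langle t(\{\beta\}):\beta<ht(t)\rangle$ in the saturated order $(2^{<\kappa},<_{lex})$ of \cite{DLM1,Zhang}. By Lemma \ref{embed}, a strong embedding preserves this order on the nodes that vanish off singletons. So under $(*)$ dense linear order has degree $\aleph_0$.
\end{remark}

We next show that amalgamation is needed in Theorem \ref{simple}. For the rest of the section, the universe of $M$ is $\kappa$. Fix $\pi:\kappa\to\kappa$ such that every fiber contains stationarily many ordinals of cofinality $\omega$.

\begin{proof}[Proof of Theorem \ref{negative}(1)]
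Consider structures with $3$-uniform hypergraphs $R_n$ and $S_n$, for $n<\omega$, in which no four points satisfy
\begin{equation}\label{forbid}
S_n(x,y,z)\wedge R_n(j,x,y)\wedge R_n(j,x,z)\wedge R_n(j,y,z).
\end{equation}
In each finite sublanguage this is a free amalgamation class, and the theories of the Fra\"iss\'e limits combine to a complete theory $T$ with quantifier elimination.

Every three points of a forbidden quadruple lie in some relation. Hence the union of compatible admissible structures on $CAB$, $CAB'$ and $CBB'$, where $C,A,B,B'$ are disjoint, is admissible. This is the independence theorem for disjointness over the base. So $T$ is supersimple of $SU$-rank $1$ by \cite{KP}; compare \cite{Conant}.

For distinct $x,y\in M$, let $t_n(x,y)$ be the least $j$ with $R_n(j,x,y)$. Put $f(x,y)=\pi(\sup_nt_n(x,y))$. Let $N$ be a copy. The strong limit cardinals $\eta$ with $|N\cap\eta|=\eta$ contain a club. So it is enough to show that each such $\eta$ of cofinality $\omega$ equals $\sup_nt_n(x,y)$ for some $x,y\in N$.

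Let $\chi=2^\eta=\eta^{\aleph_0}$ and $X={}^\chi2$. Fix an injection of $\chi$ into $(N\cap\eta)^\omega$. For distinct $x,y\in X$, let $\langle j_n(x,y):n<\omega\rangle$ be the image of the first coordinate at which $x$ and $y$ differ. This sequence is not constant on the three pairs of any triple from $X$.

Add the points of $X$ to the structure on $N\cap\eta$, with only the following new relations. We put in $R_n(j_n(x,y),x,y)$ for all pairs, and $S_n(x,y,z)$ whenever $j_n$ is not constant on the pairs from $\{x,y,z\}$. No instance of \eqref{forbid} arises. By saturation we may therefore assume $X\subseteq N$.

For distinct $x,y\in X$ we have $t_n(x,y)\le j_n(x,y)<\eta$. Suppose that $\sup_nt_n(x,y)<\eta$ for all these pairs. Then the map $\{x,y\}\mapsto\langle t_n(x,y):n<\omega\rangle$ takes at most $\eta$ values on $[X]^2$. Since $|X|>2^\eta$, the Erd\H os--Rado theorem gives a homogeneous triple $\{x,y,z\}$. It satisfies $S_n$ for some $n$, and then $j=t_n(x,y)$ yields \eqref{forbid}, a contradiction.
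\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(2)]
Let $v(x,y)$ be the valuation of $x-y$. In an ordered group use the natural valuation, so that $v(x,y)<v(x,z)$ means $n|x-z|<|x-y|$ for all $n$. In both cases $v$ is an ultrametric, the relation $v(x,y)<v(x,z)$ is type-definable, and in a saturated model no point is isolated.

For $b\in M$ and $0<\alpha<\kappa$, let $g_b(\alpha)$ be the least $z\in M$ such that $v(b,z)>v(b,y)$ for all $y<\alpha$. If there is none, let $g_b(\alpha)=0$. Let $\eta(a,b,b')$ be the least limit ordinal above $a$ that is closed under $g_b$ and $g_{b'}$. Put $f(a,b,b')=\pi(\eta(a,b,b'))$.

Let $N$ be a copy. For distinct $x,y\in N$, saturation gives $\kappa$ different values $v(x,z)>v(x,y)$ with $z\in N\setminus\{x\}$. So for each $\gamma<\kappa$ we can choose such a $z=z(x,y,\gamma)$ with
\[
v(x,z)\ne v(x,w)\quad\text{for all }w<\gamma.
\]
In particular $z\ge\gamma$. Fix $x_0<x_1$ in $N$. Let $\eta>x_1$ be an ordinal of cofinality $\omega$ closed under this choice. It suffices to find $b_0,b_1\in N$ with $\eta(x_0,b_0,b_1)=\eta$.

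Recursively choose $\gamma_n$ with $x_{n+1}<\gamma_n<\eta$, so that $\sup_n\gamma_n=\eta$, and let $x_{n+2}=z(x_n,x_{n-2},\gamma_n)$. For $n<2$ use $x_{1-n}$ in place of $x_{n-2}$. The values $\rho_n=v(x_n,x_{n+2})$ satisfy $\rho_n<\rho_{n+2}$. By saturation there are $b_0,b_1\in N$ with $v(b_i,x_{n+2})>\rho_n$ whenever $n\equiv i\pmod 2$.

Fix $i$ and such an $n$. Then $v(b_i,x_n)=\rho_n$. Also $v(b_i,w)\le\rho_n$ for all $w<\gamma_n$, since otherwise $v(x_n,w)=\rho_n$. It follows that
\[
g_{b_i}(\alpha)\le x_{n+2}\ \text{ for }0<\alpha\le\gamma_n,\qquad\text{and}\qquad g_{b_i}(x_n+1)\ge\gamma_n>x_{n+1}.
\]
By the first inequality, $\eta$ is closed under $g_{b_0}$ and $g_{b_1}$. By the second, any limit ordinal above $x_0$ closed under both functions is above every $x_n$. Hence $\eta(x_0,b_0,b_1)=\eta$.
\end{proof}

These results leave the classification under $(*)$ incomplete for unstable theories in general.

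\begin{question}
Assume $(*)$. Is $\deg(T,\kappa)$ always either at most $\cc$ or equal to $\kappa$? Which dependent theories have degree at most $\cc$?
\end{question}

\section{Large cardinals do not bound the degree of an unstable theory}\label{S5}

\begin{lem}\label{cohen}
Let $\theta=\theta^{<\theta}$ and $\mathbb C={}^{<\theta}\theta$, both computed in $V$. Let $W\supseteq V$ be a model of ZFC with the same cardinals, and let $G:\theta\to\theta$ be $\mathbb C$-generic over $W$. Then in $W[G]$ we have $\deg(T,\kappa)\ge\theta$ for every unstable $T$ and every inaccessible $\kappa>\theta$.
\end{lem}

\begin{proof}
We force over $W$, below a condition forcing the assumptions. Let $\varphi(x,y)$, with $|x|=|y|=k$, have the order property in $T$. Let $\dot M$ name the saturated model, with universe $\kappa$. For $a,b\in\kappa^k$, let $\nu(a,b)$ be the least $\nu$ such that $G\res\nu$ decides whether $\dot M\models\varphi(a,b)$. Put $f(a,b)=G(\nu(a,b))$. We show that $f$ takes all $\theta$ values on every copy.

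In $V$ fix distinct strictly increasing functions $e_i:\theta\to\theta$, for $i<\theta^+$. In $W[G]$ let $i\prec j$ if $G\circ e_i$ lexicographically precedes $G\circ e_j$, breaking ties by the usual order. By saturation, every copy contains tuples $a_i$, $i<\theta^+$, such that $\varphi(a_i,a_j)$ holds exactly when $i\prec j$.

Suppose $p$ forces that $\langle\dot a_i:i<\theta^+\rangle$ is such a sequence and that $f$ omits a color $\zeta$ on its pairs. As $|\mathbb C|=\theta$, some $q\supseteq p$ decides $\dot a_i=a_i$ for $\theta^+$ many $i$. Let $\ell$ be the length of $q$. Among these indices there are $i\ne j$ with $e_i\res\ell=e_j\res\ell$. Let $\xi\ge\ell$ be the first place where $e_i$ and $e_j$ differ, say $e_i(\xi)<e_j(\xi)$.

Since $e_i(\xi)\ge\ell$, we can extend $q$ to a condition $r$ of length $e_j(\xi)$ with $r(e_i(\xi))=1$. Then $r^\frown0$ forces $j\prec i$, while $r^\frown2$ forces $i\prec j$. Thus $r^\frown2$ decides $\varphi(a_i,a_j)$, and none of its proper initial segments does. So $r^\frown\langle2,\zeta\rangle$ forces $f(a_i,a_j)=\zeta$, a contradiction.
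\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
For (1), note that $Add(\theta,1)$ is isomorphic to its square. The first factor adds no sequences of length less than $\theta$ and forces $\theta^{<\theta}=\theta$. Over that extension the second factor is equivalent to ${}^{<\theta}\theta$, so Lemma \ref{cohen} applies.

For (2), let $G$ be generic for the Easton product $\mathbb R$ of the posets ${}^{<\theta}\theta$, over the infinite successor cardinals $\theta<\kappa$. Cardinals are preserved. To see that $\kappa$ remains measurable, let $j:V\to V'$ be the ultrapower by a normal measure on $\kappa$. Then $j(\mathbb R)=\mathbb R\times\mathbb R'$. The poset $\mathbb R'$ is ${\le}\kappa$-closed in $V$, and by GCH only $\kappa^+$ of its dense subsets lie in $V'$. So there is a $V'$-generic $H\subseteq\mathbb R'$ in $V$. The product $G\times H$ is $V'$-generic and contains $j''G$, and hence $j$ lifts in $V[G]$.

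For each successor $\theta<\kappa$, apply Lemma \ref{cohen} with $W$ the extension by all the other factors. This gives $\deg(T,\kappa)=\kappa$ in $V[G]$ for every unstable $T$. Stable theories that are not superstable are covered by Theorem \ref{notsuper}.
\end{proof}

\appendix
\section{A proof of Lemma \ref{canon}}\label{app}

Call $\psi:[\lambda]^n\to\lambda$ \emph{faithful} if it is injective on $[E]^n$ for some $E\in\mathcal U$. Call two functions equivalent if they agree on $[E]^n$ for some $E\in\mathcal U$. Let $W_n$ be a set of representatives for the faithful functions. An injection of $\lambda\times[\lambda]^n$ into $\lambda$ shows that $|W_n|\ge\lambda$.

For (1), Rowbottom's theorem gives $E\in\mathcal U$ such that, for $u,u'\in[E]^n$, the truth of $\phi(u)=\phi(u')$ depends only on the order pattern of $(u,u')$. By the canonical Ramsey theorem \cite{ER}, there is $r\subseteq n$ such that, on an infinite subset of $E$, we have $\phi(u)=\phi(u')$ exactly when $u[r]=u'[r]$. Every pattern occurs in that subset, so the equivalence holds on all of $E$. The set $E'$ of elements of $E$ that are limit points of $E$ is in $\mathcal U$, and every member of $[E']^{|r|}$ is $u[r]$ for some $u\in[E]^n$. So $u[r]\mapsto\phi(u)$ defines a faithful function.

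For (2), by $\lambda$-completeness it suffices to make the ranges of two distinct representatives $\psi\in W_n$ and $\psi'\in W_{n'}$ disjoint. Take $E\in\mathcal U$ on which both are injective and on which the truth of $\psi(u)=\psi'(u')$ depends only on the order pattern. Suppose the equation holds for a pattern with $u\ne u'$. Realize this pattern on widely spaced points of $E$, and move one point of $u\mathbin\triangle u'$ slightly. This contradicts the injectivity of $\psi$ or of $\psi'$. If the equation holds for $u=u'$, then $\psi$ and $\psi'$ are equivalent, which is also impossible. \qed

\end{document}
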